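# The sharp size of data for global Navier–Stokes regularity in a curved thin domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes equations with Navier's slip conditions in a domain of variable thickness of order $\varepsilon$ around a closed surface. Miura proved global regularity for $H^1$ data of size $c\varepsilon^{-1/2}$ under three further restrictions: a bound on the averaged data that keeps the kinetic energy of order one, friction of order at most $\varepsilon$, and a hypothesis on the Killing fields of the surface. We prove a theorem without these restrictions, with constants uniform over all friction coefficients. For bounded friction, the admissible velocity amplitude rises from $\varepsilon^{-1/2}$ to $\varepsilon^{-1}$. The recent blow-up theorem for the forced equations shows that our size condition is optimal up to a constant factor. The proof replaces the enstrophy by a functional built from Ertel's potential vorticity.

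## 1. Introduction

### 1.1 Setting

Let $\Gamma\subset\mathbb R^3$ be a closed connected $C^4$ surface with unit normal $n$. Let $g_0,g_1\in C^3(\Gamma)$ satisfy $g:=g_1-g_0>0$. For small $\varepsilon\in(0,1]$ put
$$\Omega=\{y+rn(y):y\in\Gamma,\ \varepsilon g_0(y)<r<\varepsilon g_1(y)\}.$$
The boundary components are $\Gamma_i=\{y+\varepsilon g_i(y)n(y)\}$, $i=0,1$, and the outer normal is $n_\varepsilon$. We consider
$$
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=f,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\qquad u(0)=u_0,\\
&u\cdot n_\varepsilon=0,\qquad 2[D(u)n_\varepsilon]_{\rm tan}+\gamma_iu=0\quad\text{on }\Gamma_i ,
\end{aligned}\tag{1.1}
$$
where $D(u)$ is the symmetric gradient. The constants $\gamma_0,\gamma_1\ge0$ may depend on $\varepsilon$ in any way, and $\gamma:=\max(\gamma_0,\gamma_1)$. A fixed viscosity $\nu$ reduces to $\nu=1$ by the substitution $u(x,t)=\nu\tilde u(x,\nu t)$.

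Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let $H$ be the space of divergence-free $L^2$ fields with zero normal trace, $\mathbb P$ the orthogonal projection onto $H$, and $V=H\cap H^1$. On $V$ put
$$a(u,v)=2(D(u),D(v))+\sum_i\gamma_i\int_{\Gamma_i}u\cdot v,\qquad \|u\|_V^2=a(u,u)+\|u\|^2 .$$
The Stokes operator $A$ is the nonnegative self-adjoint operator on $H$ associated with $a$. It has compact resolvent.

We use two standard facts, only for fixed $\varepsilon$ and $\gamma_i$.

* $D(A)$ consists of the fields in $V\cap H^2$ that satisfy the boundary conditions. There $Au=-\mathbb P\Delta u$, and the graph norm is equivalent to the $H^2$ norm [SS, B]; see also [M2, §5].
* For $u_0\in V$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$ there is a unique maximal *strong solution*. It belongs to $C([0,T];V)\cap L^2(0,T;D(A))\cap H^1(0,T;H)$ for every $T<T_{\max}$. If $T_{\max}<\infty$, then $\|u(t)\|_V$ is unbounded. This is the usual Galerkin theory, as in [CF].

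### 1.2 Known results

The best result I know for (1.1) around a general closed surface is Miura's [M2, Theorem 2.6]. It assumes $\Gamma\in C^5$, $g_i\in C^4$, the bound $\gamma\le C\varepsilon$, and one of the following conditions.

* **(A1)** One of the friction coefficients is at least $c\varepsilon$ for all $\varepsilon$.
* **(A2)** $\Gamma$ has no nonzero Killing field $v$ with $v\cdot\nabla_\Gamma g=0$.
* **(A3)** $\gamma=0$, and every such Killing field comes from an infinitesimal rigid motion preserving $\Gamma$, $g_0$ and $g_1$. In this case $u_0$ and $f(t)$ must be orthogonal to the space $\mathcal R_g$ of these motions.

The conclusion is that the strong solution is global if
$$
\|u_0\|_{H^1}^2+\|\mathbb Pf\|^2_{L^\infty L^2}+\|M_\tau u_0\|^2_{L^2(\Gamma)}+\|M_\tau\mathbb Pf\|^2_{L^\infty H^{-1}(\Gamma)}\le c\,\varepsilon^{-1}.\tag{1.2}
$$
Here $M_\tau$ is the tangential part of the average across the domain. Because of its third term, (1.2) forces $\|u_0\|\le C$.

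The subject began with Raugel and Sell [RS]. Miura's theorem extends results with similar conditions on the data for nearly flat domains of variable thickness, due to Iftimie, Raugel and Sell [IRS], Hoang and Sell [HS], and Hoang [Ho]. Friction in flat or nearly flat domains is studied in [Hu, Ho]. Spherical shells with different boundary conditions are treated in [TZ].

A full $H^1$ ball of radius $c\varepsilon^{-1/2}$ is known to be admissible in flat domains of constant thickness, with free-slip or no-slip walls. This is due to Iftimie and Raugel [IR, Theorem 1.3, Remarks 1.2–1.4], who also allow rougher data there. Their free-slip result rests on the conservation of planar enstrophy. In the fully periodic box, the result of Kukavica and Ziane [KZ], refined by Zhao [Z], loses a factor $|\log\varepsilon|^{3/2}$.

### 1.3 New results

Put
$$\bar\gamma=\min(\gamma,\varepsilon^{-1}),\qquad \lambda=1+\bar\gamma/\varepsilon,$$
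$$
\|u\|_*^2=\begin{cases}\|u\|_{H^1}^2+\gamma^2\|u\|^2,&\gamma\le\varepsilon^{-1},\\[2pt] \|u\|_{H^1}^2+\sum_i\gamma_i\|u\|^2_{L^2(\Gamma_i)},&\gamma>\varepsilon^{-1}.\end{cases}
$$
For bounded friction, $\|\cdot\|_*$ is uniformly equivalent to the $H^1$ norm.

Let $\Pi$ be the orthogonal projection of $L^2$ onto $\ker A$, and let $\Lambda$ be the least positive eigenvalue of $A$. Define
$$
\mathcal F(f)=\sup_{t\ge0}\int_t^{t+1/\lambda}\|\mathbb Pf\|^2ds,\qquad
\mathcal I(f)=\sup_{t\ge0}\Big(\Big\|\int_0^t\Pi f\,ds\Big\|+\int_0^te^{-\Lambda(t-s)}\|\mathbb Pf\|\,ds\Big).
$$
The quantity $\mathcal I$ serves only to stop the force from spinning up undamped or weakly damped motions. It always satisfies $\mathcal I(f)\le2\|f\|_{L^1L^2}$. In all the cases treated by Miura it can be omitted.

**Theorem 1.** There are $\varepsilon_0,c_0,C>0$, depending only on $\Gamma,g_0,g_1$, with the following property. Let $\varepsilon\le\varepsilon_0$, let $\gamma_0,\gamma_1\ge0$ be arbitrary, and let $u_0\in V$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$ satisfy
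$$\mathcal D:=\|u_0\|_*^2+\mathcal F(f)+\mathcal I(f)^2\le c_0\,\varepsilon^{-1}.\tag{1.3}$$
Then the strong solution of (1.1) is global, and
$$\sup_{t\ge0}\|u(t)\|_*^2\le C\mathcal D .$$
If $\gamma\le\varepsilon^{-1}$, then also $\int_t^{t+1/\lambda}\|u\|_{H^2}^2\,ds\le C\lambda\mathcal D$ for every $t\ge0$.

**Corollary 2.** For small $\varepsilon$, the strong solution is global in each of the following cases. The positive constants $c,c_\delta$ do not depend on $\varepsilon$.

**(a)** The geometry is arbitrary, $\gamma\le1$, $f=0$, and $\|u_0\|_{H^1}\le c\varepsilon^{-1/2}$.

**(b)** The geometry is arbitrary, $\gamma\ge\delta\varepsilon$ for a fixed $\delta>0$, and $\|u_0\|_*^2+\mathcal F(f)\le c_\delta\varepsilon^{-1}$.

**(c)** Miura's assumptions on the geometry and friction hold, $f(t)\perp\mathcal R_g$ in case (A3), and
$$\|u_0\|_{H^1}^2+\sup_{t\ge0}\int_t^{t+1}\|\mathbb Pf\|^2ds\le c\,\varepsilon^{-1}.\tag{1.4}$$
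No orthogonality is required of $u_0$. Moreover, $\|u(t)\|_{H^1}^2+\int_t^{t+1}\|u\|_{H^2}^2ds$ is at most a constant times the left side of (1.4).

Part (c) deletes both averaged terms from (1.2) and weakens the norm of the force. To see the gain, take
$$u_0=\kappa\,\nabla(\psi\circ\pi)\times\nabla\theta\in V,$$
where $\psi\in C^2(\Gamma)$ is nonconstant and $\pi,\theta$ are defined in §2. Then $\|u_0\|_{H^1}\asymp\kappa\varepsilon^{1/2}$ and $\|M_\tau u_0\|_{L^2(\Gamma)}\asymp\kappa$. So (1.2) requires $\kappa\lesssim\varepsilon^{-1/2}$, whereas (1.4) allows $\kappa\le c\varepsilon^{-1}$. The admissible kinetic energy increases by a factor of order $\varepsilon^{-1}$.

The estimates improve as well. For $\kappa=1$ and $f=0$ we get $\|u(t)\|_{H^1}^2=O(\varepsilon)$, whereas the bound in [M2, Theorem 2.7] is $O(1)$ for data of this size.

Part (b) includes fixed positive friction coefficients, which [M2] excludes. For these it allows $\|u_0\|_{H^1}\le c\varepsilon^{-1/2}$ and $\|f\|_{L^\infty L^2}\le c\varepsilon^{-1}$.

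**Theorem 3 (optimality).** Let $\eta>0$. There are constants $C,C_\eta$ such that, for all small $\varepsilon$ and all $\gamma_0,\gamma_1\ge0$, each of the following classes contains data with $T_{\max}<\infty$:

1. $u_0=0$ and $\int_0^\infty\|f\|^2dt+\mathcal I(f)^2\le C\varepsilon^{-1}$;
2. $\|u_0\|_*^2\le C_\eta\varepsilon^{-1}$ and $\int_0^\infty\|f\|^2dt+\mathcal I(f)^2\le\eta\,\varepsilon^{-1}$.

The data can be taken orthogonal to all infinitesimal rigid motions.

Thus the threshold in (1.3) and (1.4) is exactly of order $\varepsilon^{-1}$. Theorem 3 is deduced from the 2026 blow-up theorem of OpenAI [O], in the form proved by Lei and Ren [LR]. Theorem 1 and Corollary 2 do not depend on that theorem. I do not claim optimality within the class $f=0$, or when the force is measured in $L^\infty L^2$.

### 1.4 Method

Testing the equation with $Au$, as in [M2, Lemma 7.1], produces the error $\varepsilon^{-1}\|u\|^2\|u\|_{H^1}^2$, among others. Such errors are the reason for the energy restriction in (1.2). We use a different test field.

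Let $\theta$ be a function that is constant on each wall. The potential vorticity $q=\operatorname{curl}u\cdot\nabla\theta$ is stretched only through $\nabla(u\cdot\nabla\theta)$. This gradient is small, because $u\cdot\nabla\theta$ vanishes on both walls. After a correction of order zero, the other two components of the vorticity vanish on the walls, so they are small too. With the weight $|\nabla\theta|^2$, every cubic term that does not cancel contains one of these small factors.

The identity for $q$ is Ertel's [E]. Its two-dimensional form underlies the theory of the lake equations [LOT]. The correction of the vorticity by interpolation between the walls comes from [Ho, M1]. Mixed Lebesgue norms are used in thin domains in [IR].

## 2. Geometry and uniform inequalities

From now on $c$, $C$, and the constants in $O(\cdot)$ and $\asymp$ depend only on $\Gamma,g_0,g_1$, unless stated otherwise. We decrease $\varepsilon_0$ finitely many times. Put $\mu=1+\bar\gamma$, so that
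$$1\le\mu,\qquad \varepsilon\mu\le2,\qquad \mu^2\le2\lambda.\tag{2.1}$$

Let $d$ be the signed distance to $\Gamma$ and $\pi$ the nearest-point projection onto $\Gamma$. Define
$$
\theta=\frac{d-\varepsilon g_0\circ\pi}{g\circ\pi},\qquad \sigma=|\nabla\theta|,\qquad N=\frac{\nabla\theta}{\sigma},\qquad P=I-N\otimes N,\qquad S=(gn)\circ\pi .
$$
Then $\Omega=\{0<\theta<\varepsilon\}$, and the derivatives of $\theta$ up to order three are bounded uniformly in $\varepsilon$. Since $S\cdot\nabla\theta=1$, we have $\sigma\asymp1$. Hence $\sigma,N,P,S$ are uniformly bounded in $C^2$. Also $n_\varepsilon=N$ on $\Gamma_1$ and $n_\varepsilon=-N$ on $\Gamma_0$.

Write $\nabla_\tau=P\nabla$, acting componentwise on vectors and matrices. Its components are $Z_j\cdot\nabla$, where $Z_j=Pe_j$ is tangent to the level sets of $\theta$. Pointwise,
$$
|\nabla\varphi|\le C(|\nabla_\tau\varphi|+|S\cdot\nabla\varphi|),\qquad
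|\nabla^2\varphi|\le C(|\nabla_\tau\nabla\varphi|+|\Delta\varphi|).\tag{2.2}
$$
The first inequality holds because $S\cdot N=1/\sigma$. For the second, use an orthonormal frame containing $N$. By symmetry, $\nabla_\tau\nabla\varphi$ controls every entry of the Hessian except the $NN$ entry, and the trace then controls that one.

The map $\Phi(y,s)=y+(\varepsilon g_0(y)+sg(y))n(y)$ sends $\Gamma\times[0,\varepsilon]$ onto $\overline\Omega$, with inverse $(\pi,\theta)$. Both maps have uniformly bounded differentials, so volume and area elements are comparable. For $\hat\varphi=\varphi\circ\Phi$ we have
$$\partial_s\hat\varphi=(S\cdot\nabla\varphi)\circ\Phi,\qquad |\nabla_y\hat\varphi|\le C|\nabla_\tau\varphi|\circ\Phi .$$
Let $\|\varphi\|_{p,r}$ be the norm of $\hat\varphi$ in $L^p(\Gamma;L^r(0,\varepsilon))$.

**Lemma 4.** For $\varphi\in H^1(\Omega)$ and $i=0,1$:

(a) $\|\varphi\|^2\le C\varepsilon\|\varphi\|_{L^2(\Gamma_i)}^2+C\varepsilon^2\|\nabla\varphi\|^2$.

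(b) If $\varphi\in H_0^1$, or if $\int_0^\varepsilon\hat\varphi(y,s)\,ds=0$ for a.e. $y$, then $\|\varphi\|_{2,\infty}\le C\varepsilon^{1/2}\|\nabla\varphi\|$.

(c) $\|\varphi\|_{4,\infty}\le C\varepsilon^{-1/2}(\|\varphi\|_{4,2}+\varepsilon\|\nabla\varphi\|_{4,2})$.

(d) $\|\varphi\|_{4,2}^2\le C\|\varphi\|(\|\varphi\|+\|\nabla_\tau\varphi\|)$.

*Proof.* The oscillation of $\hat\varphi(y,\cdot)$ is at most $\varepsilon^{1/2}\|\partial_s\hat\varphi(y,\cdot)\|_{L^2(0,\varepsilon)}$. Compare $\hat\varphi$ with an endpoint value or with its mean, and integrate in $y$. This gives (a)–(c). For (d), apply the embedding $W^{1,1}(\Gamma)\subset L^2(\Gamma)$ to $y\mapsto\int_0^\varepsilon\hat\varphi^2ds$ and use the Cauchy–Schwarz inequality. ∎

**Lemma 5 (uniform Gaffney and Korn inequalities).** Let $v\in H^1(\Omega)^3$ satisfy $v\cdot N=0$ on $\partial\Omega$, or $v\times N=0$ on $\partial\Omega$. Then
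$$\|v\|_{H^1}\le C(\|\operatorname{curl}v\|+\|\operatorname{div}v\|+\|v\|),\qquad \|v\|_{H^1}\le C(\|D(v)\|+\|v\|).$$

*Proof.* Let $\mathcal N(v,z)=\int_\Omega(\partial_iv_j\,\partial_jz_i-\operatorname{div}v\operatorname{div}z)$, with summation over $i,j$. Then
$$
\|\nabla v\|^2=\|\operatorname{curl}v\|^2+\|\operatorname{div}v\|^2+\mathcal N(v,v)=2\|D(v)\|^2-\|\operatorname{div}v\|^2-\mathcal N(v,v).
$$
So it suffices to show that $|\mathcal N(v,v)|\le C\|v\|\|v\|_{H^1}$.

The symmetric form $\mathcal N$ vanishes when one argument lies in $H_0^1$. We may therefore replace $v$ by $Pv$ in the first case, and by $(v\cdot N)N$ in the second. By density, it is enough to treat $v=Pz$ and $v=(z\cdot N)N$ with $z$ smooth.

The integrand of $\mathcal N(v,v)$ is the divergence of $(v\cdot\nabla)v-v\operatorname{div}v$. Let $h$ be the $N$-component of this field. In the two cases respectively,
$$h=-v\cdot(v\cdot\nabla)N,\qquad h=-|v|^2\operatorname{div}N .$$
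Since $n_\varepsilon=\pm N$,
$$\mathcal N(v,v)=\int_{\partial\Omega}h\,N\cdot n_\varepsilon=\int_\Omega\operatorname{div}(hN).$$
Finally, $|\operatorname{div}(hN)|\le C|v|(|v|+|\nabla v|)$. ∎

For $u\in V$ we use the notation
$$w=u\cdot\nabla\theta\in H_0^1(\Omega),\qquad m=|\nabla u|+\mu|u|,\qquad Y=\|\nabla u\|+\mu\|u\| .$$
Choose $i$ with $\gamma_i=\gamma$. For small $\varepsilon$, Lemma 4(a) and Korn's inequality give
$$\|u\|^2\le C\varepsilon\|u\|^2_{L^2(\Gamma_i)}+C\varepsilon^2\|D(u)\|^2.$$
Multiply by $\bar\gamma/\varepsilon$. Together with Korn's inequality and (2.1), this yields
$$(\lambda-1)\|u\|^2\le Ca(u,u),\qquad \lambda\|u\|^2+Y^2\le C\|u\|_V^2.\tag{2.3}$$

Now let $u\in V\cap H^2$. Lemma 4(d), applied to $\nabla u$ and $\mu u$, gives
$$\|m\|_{4,2}^2\le CY(\|\nabla_\tau\nabla u\|+\mu Y).\tag{2.4}$$
By Hölder's inequality, Lemma 4(c) and $\varepsilon\mu\le2$,
$$\varepsilon\mu\|(u\cdot\nabla)u\|\le C\varepsilon\mu\|u\|_{4,\infty}\|\nabla u\|_{4,2}\le C\varepsilon^{1/2}\|m\|_{4,2}^2.\tag{2.5}$$

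We also need tangential derivatives that preserve the constraints. For $u\in V\cap H^2$ put
$$L_ju=\operatorname{curl}(u\times Z_j)=(Z_j\cdot\nabla)u-(u\cdot\nabla)Z_j+(\operatorname{div}Z_j)u .$$
This field is divergence free. Since $Z_j\cdot\nabla\theta=0$, we have $L_ju\cdot\nabla\theta=Z_j\cdot\nabla w+w\operatorname{div}Z_j$, which vanishes on $\partial\Omega$. Thus
$$L_ju\in V,\qquad \|L_ju\|\le C\|u\|_{H^1},\qquad \nabla L_ju=(Z_j\cdot\nabla)\nabla u+O(|u|+|\nabla u|).\tag{2.6}$$

The next two sections prove the main estimate.

**Proposition 6.** There are a continuous quadratic form $E$ on $V$ and a norm $X$ on $D(A)$ such that
$$E(u)\asymp\|u\|_*^2,\qquad \lambda E(u)\le CX(u)^2.$$
Along every strong solution, $E$ is locally absolutely continuous and
$$\frac{dE}{dt}+2c_2X^2\le C_2\varepsilon^{1/2}E^{1/2}X^2+C\big(\|\mathbb Pf\|^2+\|u\|^2\big).\tag{2.7}$$
The constants are positive and depend only on $\Gamma,g_0,g_1$.

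## 3. Proof of Proposition 6 for $\gamma\le\varepsilon^{-1}$

### 3.1 The corrected vorticity

Put $b=(\gamma_0+\gamma_1)/\varepsilon$ and $\beta=b\theta-\gamma_0$. Then $\beta=-\gamma_0$ on $\Gamma_0$, $\beta=\gamma_1$ on $\Gamma_1$, and
$$|\beta|\le\mu,\qquad \lambda-1\le b\le2\lambda,\qquad \varepsilon b\le2\mu.\tag{3.1}$$
Define matrix fields $W$ and $G$ by
$$(Wv)_i=\sum_kv_k\,\partial_iN_k,\qquad Gv=N\times(\beta v-2Wv)\qquad(v\in\mathbb R^3).$$
They satisfy
$$N\cdot Gv=0,\qquad |G|\le C\mu,\qquad (\partial_kG)v=b\,(\partial_k\theta)\,N\times v+O(\mu|v|).\tag{3.2}$$
In particular, $|\nabla_\tau G|\le C\mu$.

For $u\in V$ set
$$\omega=\operatorname{curl}u,\qquad \xi=\omega+Gu,\qquad \zeta=P\xi,\qquad q=\omega\cdot\nabla\theta .$$
By (3.2) and Lemma 5,
$$\sigma^2\xi=q\nabla\theta+\sigma^2\zeta,\qquad |\xi|\le Cm,\qquad \|\xi\|+\mu\|u\|\asymp Y\asymp\|u\|_* .\tag{3.3}$$

In the rest of §§3.1–3.2, let $u\in D(A)$. Define
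$$X^2=\|\xi\|_{H^1}^2+b\|\xi\|^2+\mu^2\|u\|_V^2 .$$
From (2.1), (2.3), (3.1) and (3.3) we obtain
$$\mu^2Y^2\le2\lambda Y^2\le C\big(\lambda\|\xi\|^2+\mu^2\lambda\|u\|^2\big)\le CX^2.\tag{3.4}$$

**Lemma 7.** We have $\xi\times N=0$ on $\partial\Omega$. Consequently $\zeta\in H_0^1$ and $\|\zeta\|\le C\varepsilon\|\xi\|_{H^1}$. Moreover,
$$-\Delta u=\operatorname{curl}\xi+b\sigma u+R,\qquad \|R\|+\|\operatorname{div}\xi\|\le C\mu Y.\tag{3.5}$$

*Proof.* Let $\tau$ be a tangent vector at a boundary point. On both walls, the slip condition reads $2\tau\cdot D(u)N=-\beta u\cdot\tau$. Differentiating $u\cdot N=0$ along $\tau$ gives $N\cdot(\tau\cdot\nabla)u=-\tau\cdot Wu$. Hence
$$(\omega\times N)\cdot\tau=2\tau\cdot D(u)N-2N\cdot(\tau\cdot\nabla)u=-(\beta u-2Wu)\cdot\tau .$$
Since $(Gu)\times N=P(\beta u-2Wu)$, we get $\xi\times N=0$. The bound on $\zeta$ follows from Lemma 4(a).

Write $\rho=\mu(|u|+|\nabla u|)$, so that $\|\rho\|\le\mu Y$. By (3.2),
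$$
\begin{aligned}
\operatorname{div}(Gu)&=b\nabla\theta\cdot(N\times u)+O(\rho)=O(\rho),\\
\operatorname{curl}(Gu)&=b\nabla\theta\times(N\times u)+O(\rho)=-b\sigma u+bwN+O(\rho).
\end{aligned}
$$
Lemma 4(a) gives $b\|w\|\le C\varepsilon b\|u\|_{H^1}\le C\mu Y$. Now (3.5) follows from $-\Delta u=\operatorname{curl}\omega$ and $\operatorname{div}\omega=0$. ∎

**Lemma 8.** We have $\|\nabla_\tau\nabla u\|\le CX$, $\ \|m\|_{4,2}^2\le CYX$, and
$$\|\zeta\|_{2,\infty}+\|\nabla w\|_{2,\infty}+\varepsilon^{-1}\|w\|_{2,\infty}\le C\varepsilon^{1/2}X.\tag{3.6}$$

*Proof.* Since $|G|+|\nabla_\tau G|\le C\mu$,
$$\|\nabla_\tau\omega\|\le\|\nabla\xi\|+C\mu Y\le CX.$$
By (2.6), $\operatorname{curl}L_ju=(Z_j\cdot\nabla)\omega+O(|u|+|\nabla u|)$. Lemma 5 therefore gives $\|L_ju\|_{H^1}\le CX$. Using (2.6) again, we get $\|\nabla_\tau\nabla u\|\le CX$. The bound on $m$ follows from (2.4) and (3.4).

The bound on $\zeta$ is Lemma 4(b).

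For $w$, the first part of the proof gives $\|\nabla_\tau\nabla w\|\le CX$. Also
$$\Delta w=-\sigma N\cdot\operatorname{curl}\omega+O(|u|+|\nabla u|).$$
The expression $N\cdot\operatorname{curl}\omega=\sum_k(N\times\nabla\omega_k)_k$ involves only $\nabla_\tau\omega$. Thus $\|\Delta w\|\le CX$, and (2.2) gives $\|w\|_{H^2}\le CX$.

Now use that $w$ vanishes on both walls. First, $Z_j\cdot\nabla w\in H_0^1$. Second, $(S\cdot\nabla w)\circ\Phi=\partial_s\hat w$ has mean zero in $s$. So Lemma 4(b) applies to each of these functions, and (2.2) gives $\|\nabla w\|_{2,\infty}\le C\varepsilon^{1/2}X$. Finally, $\hat w(y,0)=0$ implies $\|w\|_{2,\infty}\le C\varepsilon\|\nabla w\|_{2,\infty}$. ∎

### 3.2 The test field

Define a symmetric form on $H^1(\Omega)^3$ by
$$Q(v,z)=\int_\Omega\sigma^2(\operatorname{curl}v+Gv)\cdot(\operatorname{curl}z+Gz).$$
For $u\in D(A)$ put
$$Ju=J_1+J_2,\qquad J_1=\operatorname{curl}(\sigma^2\xi),\qquad J_2=\sigma^2G^T\xi=\sigma^2G^T\zeta .$$
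The last equality holds because $G^TN=0$.

Since $\xi\times N=0$ on $\partial\Omega$, we have $(J_1,v)=(\sigma^2\xi,\operatorname{curl}v)$ for every $v\in H^1$. So $J_1$ is orthogonal to gradients, that is, $J_1\in H$. It also follows that
$$(Ju,v)=Q(u,v)\qquad\text{for all }v\in H^1(\Omega)^3.\tag{3.7}$$
By Lemma 7 and (2.1),
$$\|J_2\|\le C\min\big(\mu Y,\ \varepsilon\mu\|\xi\|_{H^1}\big),\qquad \|J_1\|+\|J_2\|\le C\|\xi\|_{H^1}.\tag{3.8}$$

**Lemma 9 (viscous term).** There are $c_1>0$ and $C_1\ge1$ such that
$$(Au,Ju)\ge c_1X^2-C_1\mu^2\|u\|_V^2 .$$

*Proof.* Since $J_1\in H$, (3.5) gives
$$(Au,J_1)=(\operatorname{curl}\xi+R,J_1)+b(\sigma u,J_1).$$
We have $J_1=\sigma^2\operatorname{curl}\xi+O(|\xi|)$, so
$$(\operatorname{curl}\xi+R,J_1)\ge c\|\operatorname{curl}\xi\|^2-C\mu Y\|\xi\|_{H^1}.$$
Next, $\operatorname{curl}(\sigma u)=\sigma\xi-\sigma Gu+\nabla\sigma\times u$, and $Gu\cdot\xi=Gu\cdot\zeta$. Hence
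$$b(\sigma u,J_1)\ge cb\|\xi\|^2-Cb\mu\|u\|\|\zeta\|-Cb\|u\|\|\xi\| .$$
By Lemma 7 and (3.1), $b\mu\|u\|\|\zeta\|\le C\varepsilon bY\|\xi\|_{H^1}\le C\mu Y\|\xi\|_{H^1}$.

For $J_2$, (3.5) gives
$$|(Au,J_2)|\le C\big(\|\xi\|_{H^1}+b\|u\|+\mu Y\big)\|J_2\|\le C\mu Y\|\xi\|_{H^1}.$$
Here we used the first bound on $J_2$ in (3.8) for the first summand. For the other two we used the second bound, with $\varepsilon b\le2\mu$ and $\varepsilon\mu\le2$.

By Lemmas 5 and 7, $\|\xi\|_{H^1}\le C(\|\operatorname{curl}\xi\|+\mu Y)$. Adding the estimates and applying Young's inequality, we obtain
$$(Au,Ju)\ge c\big(\|\xi\|_{H^1}^2+b\|\xi\|^2\big)-C\mu^2Y^2-Cb\|u\|^2 .$$
By (2.3) and (3.1), $\mu^2Y^2+b\|u\|^2\le C\mu^2\|u\|_V^2$. ∎

The next estimate has no additional error involving the kinetic energy. This is what removes the conditions on the averages.

**Lemma 10 (nonlinear term).** With $B=(u\cdot\nabla)u$,
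$$|(\mathbb PB,Ju)|\le C\varepsilon^{1/2}YX^2 .$$

*Proof.* Since $J_1\in H$,
$$(\mathbb PB,Ju)=(B,Ju)-((I-\mathbb P)B,J_2).$$
By (3.8), (2.5) and Lemma 8, the last term has absolute value at most
$$C\varepsilon\mu\|B\|X\le C\varepsilon^{1/2}YX^2 .$$

Since $u\in H^2$, we have $B\in H^1$. By (3.7), (3.3) and $\nabla\theta\cdot GB=0$,
$$(B,Ju)=\int_\Omega q\,\nabla\theta\cdot\operatorname{curl}B+\int_\Omega\sigma^2\zeta\cdot(\operatorname{curl}B+GB)=:I_1+I_2 .$$
Recall that $\operatorname{curl}B=(u\cdot\nabla)\omega-(\omega\cdot\nabla)u$.

*The normal part.* The two terms containing the Hessian of $\theta$ cancel, which gives Ertel's identity
$$\nabla\theta\cdot\operatorname{curl}B=u\cdot\nabla q-\omega\cdot\nabla w .$$
Since $u\in V$, we have $\int_\Omega q\,u\cdot\nabla q=0$. Therefore
$$|I_1|\le C\int_\Omega|\nabla w|\,m^2 .$$

*The tangential part.* We have
$$\operatorname{curl}B+GB=(u\cdot\nabla)\xi-(\omega\cdot\nabla)u-\big((u\cdot\nabla)G\big)u .\tag{3.9}$$
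From $\xi=\zeta+(\xi\cdot N)N$ and $\zeta\cdot N=0$ it follows that
$$\zeta\cdot(u\cdot\nabla)\xi=\tfrac12u\cdot\nabla|\zeta|^2+(\xi\cdot N)\,\zeta\cdot(u\cdot\nabla)N .$$
Moreover, $\int_\Omega\sigma^2u\cdot\nabla|\zeta|^2=-\int_\Omega(u\cdot\nabla\sigma^2)|\zeta|^2$. So the first two terms of (3.9) contribute at most $C\int_\Omega|\zeta|m^2$ to $|I_2|$.

For the third term, (3.2) and $b\le2\mu/\varepsilon$ give
$$|\zeta|\,\big|((u\cdot\nabla)G)u\big|\le C|\zeta|\big(b|w||u|+\mu|u|^2\big)\le C\big(\varepsilon^{-1}|w|+|\zeta|\big)m^2 .$$

Altogether,
$$|(B,Ju)|\le C\int_\Omega\big(|\zeta|+|\nabla w|+\varepsilon^{-1}|w|\big)m^2 .$$
Apply Hölder's inequality in the form $\int_\Omega|\varphi|m^2\le C\|\varphi\|_{2,\infty}\|m\|_{4,2}^2$, and then Lemma 8. ∎

### 3.3 The differential inequality

Set
$$E(u)=Q(u,u)+C_1\mu^2\|u\|^2 .$$
By (3.3) and (3.4), $E\asymp Y^2\asymp\|u\|_*^2$ and $\lambda E\le CX^2$.

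For a strong solution, $\frac d{dt}Q(u,u)=2(Ju,\partial_tu)$. Indeed, by (3.7) this identity holds for mollifications of $u$ in time. Its integrated form passes to the limit, because $Q$ is continuous on $V$ and $J:D(A)\to L^2$ is bounded and linear.

Insert $\partial_tu=-Au-\mathbb PB+\mathbb Pf$, and use the energy identity
$$\tfrac12\tfrac d{dt}\|u\|^2+a(u,u)=(\mathbb Pf,u).$$
The terms $C_1\mu^2a(u,u)$ from Lemma 9 and from this identity cancel. Since $\|Ju\|+\mu^2\|u\|\le CX$, Lemma 10 gives
$$\tfrac12E'+c_1X^2\le C\varepsilon^{1/2}YX^2+C\|\mathbb Pf\|X+C_1\mu^2\|u\|^2 .$$

If $\gamma\le1$, the last term is at most $4C_1\|u\|^2$. If $\gamma>1$, then $\lambda\ge\varepsilon^{-1}$, and (2.3) gives $\mu^2\|u\|^2\le C\varepsilon X^2$. In that case the last term is absorbed on the left for small $\varepsilon_0$. Young's inequality now gives (2.7). ∎

By (2.2), (2.3), (3.5) and Lemma 8, we also have
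$$\|u\|_{H^2}\le C(X+b\|u\|)\le C\lambda^{1/2}X.\tag{3.10}$$

## 4. Proof of Proposition 6 for $\gamma>\varepsilon^{-1}$

Now $\mu=1+\varepsilon^{-1}$ and $\lambda=1+\varepsilon^{-2}$. Take
$$E=a(u,u),\qquad X=\|Au\| .$$
By (2.3), $\lambda\|u\|^2\le CE$. Hence $E\asymp\|u\|_V^2\asymp\|u\|_*^2$ and $Y\le CE^{1/2}$. From $E\le X\|u\|$ we get $\lambda E\le CX^2$. In particular, $\mu Y+\|u\|_V\le CX$.

We claim that $\|\nabla_\tau\nabla u\|\le CX$, uniformly in the friction coefficients. Let $u,v\in D(A)$, and write $L=L_j$ and $Z=Z_j$. By (2.6) and the definition of $L$,
$$
\begin{aligned}
D(Lu):D(v)+D(u):D(Lv)&=Z\cdot\nabla\big(D(u):D(v)\big)+O\big((|u|+|\nabla u|)(|v|+|\nabla v|)\big),\\
Lu\cdot v+u\cdot Lv&=Z\cdot\nabla(u\cdot v)+O(|u||v|).
\end{aligned}
$$
The field $Z$ is tangent to the closed surfaces $\Gamma_i$. Its divergence in $\Omega$ and its surface divergence on $\Gamma_i$ are uniformly bounded. Integrate the first identity by parts over $\Omega$, and the second over $\Gamma_i$. This gives
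$$|a(Lu,v)+a(u,Lv)|\le C\|u\|_{H^1}\|v\|_{H^1}+C\sum_i\gamma_i\int_{\Gamma_i}|u||v|\le C\|u\|_V\|v\|_V .$$
Since $Lv\in V$, we have $|a(u,Lv)|=|(Au,Lv)|\le CX\|v\|_V$. Therefore
$$|a(Lu,v)|\le CX\|v\|_V .$$
As $D(A)$ is dense in $V$, we may take $v=Lu$. Together with $\|Lu\|\le CX$, this gives $\|Lu\|_V\le CX$. The claim follows from (2.3) and (2.6).

Since $\varepsilon\mu\ge1$, (2.4) and (2.5) now give $\|(u\cdot\nabla)u\|\le C\varepsilon^{1/2}E^{1/2}X$. Testing the equation with $Au$, we obtain
$$\tfrac12E'+X^2\le C\varepsilon^{1/2}E^{1/2}X^2+\|\mathbb Pf\|X,$$
and (2.7) follows. ∎

## 5. Global existence

**Proof of Theorem 1.** We first bound the kinetic energy. If $k\in\ker A$, then $D(k)=0$, and so
$$((u\cdot\nabla)u,k)=-\int_\Omega u\cdot D(k)u=0 .$$
It follows that $\Pi u(t)=\Pi u_0+\int_0^t\Pi f\,ds$. The nonlinear term is also orthogonal to $u$, and hence to $v=u-\Pi u$. Thus
$$\tfrac12\tfrac d{dt}\|v\|^2+\Lambda\|v\|^2\le\|\mathbb Pf\|\|v\| .$$
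This implies $\|v(t)\|\le\|u_0\|+\int_0^te^{-\Lambda(t-s)}\|\mathbb Pf\|\,ds$. Consequently
$$\|u(t)\|\le2\|u_0\|+\mathcal I(f)\le C\mathcal D^{1/2}\qquad(t<T_{\max}).\tag{5.1}$$

Put $E_*=(c_2/C_2)^2\varepsilon^{-1}$. If $c_0$ is small, then $E(0)<E_*$. On any interval $[0,T]$ on which $E\le E_*$, (2.7) and (5.1) give
$$E'+c_2X^2\le C\big(\|\mathbb Pf\|^2+\mathcal D\big).\tag{5.2}$$
Since $X^2\ge c\lambda E$, Gronwall's inequality yields
$$E(t)\le E(0)+C\int_0^te^{-c\lambda(t-s)}\big(\|\mathbb Pf\|^2+\mathcal D\big)ds\le C_3\mathcal D .$$
For the last step, split the integral into intervals of length $1/\lambda\le1$ and sum a geometric series. The constant $C_3$ does not depend on $c_0$ or $T$.

Choose $c_0$ so that $C_3c_0\le\frac12(c_2/C_2)^2$. Then $E\le E_*/2$ on $[0,T]$. By continuity, $E$ never reaches $E_*$, and $E\le C_3\mathcal D$ on $[0,T_{\max})$. For fixed $\varepsilon$ and $\gamma_i$ this bounds $\|u\|_V$, so $T_{\max}=\infty$.

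Finally, integrating (5.2) gives $\int_t^{t+1/\lambda}X^2ds\le C\mathcal D$. The $H^2$ estimate follows from (3.10). ∎

**Proof of Corollary 2.** Part (a) is immediate.

Suppose that $\Pi f=0$ and $\Lambda\ge\delta'\lambda$ for some $\delta'>0$. Splitting into intervals of length $1/\lambda$ and using the Cauchy–Schwarz inequality, we get
$$\mathcal I(f)\le\sum_{k\ge0}e^{-\delta'k}\lambda^{-1/2}\mathcal F(f)^{1/2}\le C_{\delta'}\mathcal F(f)^{1/2}.\tag{5.3}$$

In case (b), $\lambda-1\ge\min(\delta,1)$. By (2.3), $\ker A=\{0\}$ and $\Lambda\ge c_\delta\lambda$. So (5.3) applies.

In case (c), constants may also depend on those in Miura's assumptions, and $1\le\lambda\le C$. We use [M1, Theorem 2.4], restated in [M2, Lemma 2.4]. It says that $a(u,u)\ge c\|u\|_{H^1}^2$ for small $\varepsilon$, on $V$ in cases (A1) and (A2), and on $V\cap\mathcal R_g^\perp$ in case (A3). In case (A3) we also have $\mathcal R_g\subset V$ [M1, Lemma E.8], and $a$ vanishes on $\mathcal R_g$.

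Hence $\ker A=\{0\}$ in the first two cases and $\ker A=\mathcal R_g$ in the third. In all three, $\Pi f=0$ and $\Lambda\ge c\lambda$. The conclusions follow from (5.3) and Theorem 1. ∎

## 6. Optimality

We use the following result, due to OpenAI [O], in the form of [LR, Corollary 1.3].

> There are a compact set $K\subset\mathbb R^3$, fields $U,p\in C^\infty(\mathbb R^3\times[0,1))$ and a force $F\in C_c^\infty(\mathbb R^3\times(0,\infty))$ that solve the Navier–Stokes equations with viscosity one. The fields $U$ and $p$ vanish for small $t$ and are supported in $K$ for all $t<1$. Moreover, $\|U(t)\|_{L^\infty}\to\infty$ as $t\uparrow1$.

Rescaled copies of this solution were also used in [CCN], to study the density of forces that produce blow-up.

**Proof of Theorem 3.**

*Step 1: $\|\nabla U(t)\|_{L^2}$ is unbounded.* Otherwise $\|U(t)\|_{L^6}$ is bounded. Duhamel's formula and the standard bound for the Oseen kernel give, for $t_1<t<1$,
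$$\|U(t)\|_{L^\infty}\le\|U(t_1)\|_{L^\infty}+C+C\int_{t_1}^t(t-s)^{-3/4}\|U(s)\|_{L^6}\|U(s)\|_{L^\infty}\,ds .$$
Choose $t_1$ close to $1$ and take the supremum over $t\in[t_1,t_2]$, where $t_2<1$. The integral term can then be absorbed. This bounds $\|U\|_{L^\infty}$ up to time $1$, a contradiction.

*Step 2: removing the angular momentum.* Since $U$ is divergence free and compactly supported, $\int U\,dx=0$. Its angular momentum $\int x\times U\,dx$ is therefore unchanged by translations.

The four diagonal matrices in $SO(3)$ sum to zero. Rotate the solution by each of them, translate the four copies so that their supports are disjoint, and add them. The sum is again a compactly supported solution with unbounded gradient norm, and we again call it $(U,p,F)$.

Its linear and angular momenta vanish. So $\int U\cdot k\,dx=0$ for every infinitesimal rigid motion $k$. Testing the equation with $k$ gives $\int F\cdot k\,dx=0$ for $t<1$.

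*Step 3: rescaling.* Choose $x_0\in\Omega$ with $\theta(x_0)=\varepsilon/2$. Since $|\nabla\theta|\le C$, the domain contains a ball of radius $c\varepsilon$ about $x_0$. Take $r=c'\varepsilon$, with $c'\le1$ so small that the rescaled supports below lie inside this ball.

Fix $t_*\in[0,1)$ and put $T=(1-t_*)r^2$. For $0\le t<T$ define
$$
u(x,t)=\frac1rU\Big(\frac{x-x_0}{r},\,t_*+\frac t{r^2}\Big),\qquad
f(x,t)=\frac1{r^3}F\Big(\frac{x-x_0}{r},\,t_*+\frac t{r^2}\Big).
$$
The force is smooth up to time $T$, and we set it to zero afterwards.

Since $u$ vanishes near $\partial\Omega$, it is the strong solution of (1.1) on $[0,T)$ for every choice of $\gamma_0,\gamma_1$. By Step 1, $T_{\max}=T$. By Step 2, the data are orthogonal to all infinitesimal rigid motions.

Scaling gives
$$\|u_0\|_*^2\le\|\nabla u_0\|^2+2\varepsilon^{-2}\|u_0\|^2\le C\varepsilon^{-1}\|U(t_*)\|_{H^1(\mathbb R^3)}^2$$
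and
$$\int_0^\infty\|f\|^2dt=\frac1r\int_{t_*}^1\|F\|_{L^2(\mathbb R^3)}^2dt\le C(1-t_*)\,\varepsilon^{-1}.$$
Also $\mathcal I(f)^2\le4\|f\|_{L^1L^2}^2\le4T\int_0^\infty\|f\|^2dt$.

Taking $t_*=0$ proves the first assertion. Taking $t_*$ close to $1$, depending only on $\eta$ and the geometry, proves the second. ∎
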